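\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\gc}[2]{\llbracket #1,#2\rrbracket}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Symmetries and Lie algebras of lattice equations of differential-difference Kadomtsev-Petviashvili type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all connected lattice equations $u_t=2uu_y+\partial_yT(\partial_y)u$ that have a higher symmetry, where $T$ is a matrix operator of any size and any order whose diagonal is not constant in $\partial_y$. They are the differential-difference Kadomtsev-Petviashvili (D$\Delta$KP) equation placed on a tree with signed sites, or on a cycle with trees attached. Each has infinitely many commuting $K$-symmetries. The set of $\tau$-symmetries exists precisely for the trees, and then the Lie algebra is that of the D$\Delta$KP hierarchy. The D$\Delta$KP equation is the only translation-invariant member of the list.
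\end{abstract}

\section{Introduction}

Infinitely many symmetries are a standard mark of integrability, and one often asks whether a single higher symmetry already implies them \cite{Fokas}. For systems the answer is in general negative \cite{BSW}. The D$\Delta$KP equation \cite{DJM}
\begin{equation}\label{ddkp}
u_t=(1+2\Delta^{-1})u_{yy}-2u_y+2uu_y,\qquad \Delta f(n)=f(n+1)-f(n),
\end{equation}
is a system with infinitely many components. Sun, Zhang, Zhu and Chen \cite{SZZC} constructed $K$-symmetries and $\tau$-symmetries for its hierarchy and computed their Lie algebra. The boundary condition of the non-isospectral flows was corrected in \cite{FHTZ}, where Hamiltonian structures and continuum limits were added, and the algebra was recently applied to constraints \cite{LZ}. Additional symmetries \cite{OS,LC} extend it to an algebra of $W_\infty$ type. All these results concern the one operator $1+2\Delta^{-1}$.

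Here we allow an arbitrary linear part,
\begin{equation}\label{eq}
u_t=K=2uu_y+\partial\, T(\partial)u,\qquad \partial=\partial_y,
\end{equation}
where $T$ is a finite or infinite matrix of power series, and we determine how far the theorem of \cite{SZZC} extends. We show that one higher symmetry, of any order, forces \eqref{eq} into an explicit list of trees and cycles. Every equation in the list has infinitely many $K$-symmetries, and the whole algebra of \cite{SZZC} is present exactly for the trees.

Earlier classifications treat scalar equations with an unknown dispersion law \cite{MN,ZOOC}, lattice equations with a prescribed nonlocality \cite{FNR,GFNP}, or systems with two components \cite{TT,MNW}. We know of none in which both the number of components and the linear part are arbitrary.

Sec.~2 introduces the list and builds its flows. Sec.~3 derives their Lie algebra and the symmetries. For \eqref{ddkp} itself the results of these two sections are known. Sec.~4 proves that the list is complete and contains the main results, Theorems \ref{T:class} and \ref{T:tau}.

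\section{The isospectral and non-isospectral hierarchies}

Let $I\subset\mathbb Z$ be a set of sites, $u=(u_n)_{n\in I}$ and $u_{n,k}=\partial^ku_n$. Sequences are multiplied site by site. Denote by $\cF$ the space of sequences $F=(F_n)$ in which each $F_n$ is a finite or infinite complex linear combination of monomials in the $u_{m,k}$, subject to two bounds independent of $n$. The degrees of the monomials lie between $1$ and some $d$, and only sites $m\le n+N$ occur, for some $N$. The word degree always means degree in $u$. Every coefficient of the Gateaux commutator
\[
\gc FG=F'[G]-G'[F]
\]
is a finite sum, so $\cF$ and $\cF[y,t]$ are Lie algebras. An element $\tau\in\cF[y,t]$ is a symmetry of $u_t=K$ if $\partial\tau/\partial t=\gc K\tau$.

Throughout the paper the matrix $T$ in \eqref{eq} satisfies the following conditions.
\begin{itemize}
\item[(H1)] $T_{nm}(p)\in\mathbb C[[p]]$, and $T_{nm}=0$ for $m>n+N$, for some $N$.
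\item[(H2)] There are at least two sites, and the graph joining $n$ and $m$ whenever $T_{nm}\ne0$ or $T_{mn}\neq0$ is connected.
\item[(H3)] At least one diagonal entry $T_{nn}(p)$ depends on $p$.
\end{itemize}
Equation \eqref{ddkp} is included, with $\Delta^{-1}f(n)=\sum_{m<n}f(m)$. Two equations are called equivalent if they are related by
\begin{equation}\label{equiv}
(u,t)\to(\theta u,t/\theta),\qquad u_n\to u_n+c_n,\qquad u_n\to e^{\kappa_n\partial}u_n,
\end{equation}
with constants $\theta\neq0$, $c_n$, $\kappa_n$. These transformations rescale $T$, add a constant diagonal matrix to it, and conjugate it by $\mathrm{diag}(e^{\kappa_np})$.

Our normal forms depend on the following data:
\begin{itemize}
\item a sign $\ve_n=\pm1$ at every site;
\item a finite, possibly empty, subset $O\subset I$ with a linear order of its own, and a constant $\rho\neq0$;
\item a partial order $\prec$ on $I\setminus O$ in which the predecessors of each site form a chain;
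\item for every $n\notin O$, a position before, between or after the elements of $O$, which is the same for comparable sites.
\end{itemize}
For $m\in O$ put $\chi_{nm}=1,0,-1$ according as $n$ stands after, at or before $m$. The normal form is
\begin{equation}\label{nf}
u_t=A(\partial)u_{yy}+2uu_y,\qquad
A_{nm}(p)=\begin{cases}
\ve_m(\coth\rho p+\chi_{nm}),& m\in O,\\
\ve_m,& m=n\notin O,\\
2\ve_m,& m\prec n,\\
0,&\text{otherwise},
\end{cases}
\end{equation}
where $T=pA$ is required to satisfy (H1) and (H2). We call \eqref{nf} a \emph{tree} if $O=\emptyset$, and a \emph{cycle} otherwise.

The tree $I=\mathbb Z$ with its usual order and $\ve_n=1$ has $A=1+2\Delta^{-1}$ and is equivalent to \eqref{ddkp}. The cycle $I=O=\{1,\dots,d\}$ with $\ve_n=1$ is its reduction $u_{n+d}(y)=u_n(y+2\rho)$, a system of generalized intermediate long wave type (cf.\ \cite{LR}). A general cycle has trees attached between its sites.

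\begin{Lemma}\label{L:RB}
The matrix $A$ in \eqref{nf} satisfies, for all sites $i,j,k$,
\begin{equation}\label{RBc}
A_{ij}(p+q)A_{jk}(q)+A_{ik}(p+q)A_{kj}(p)-A_{ij}(p)A_{ik}(q)=\delta_{ij}\delta_{ik}.
\end{equation}
\end{Lemma}

\begin{proof}
In a linearly ordered set the signs $s_{ij}=\sgn(i-j)$ obey
\begin{equation}\label{sign}
1+s_{ij}s_{jk}+s_{jk}s_{ki}+s_{ki}s_{ij}=\delta_{ij}\delta_{ik}.
\end{equation}
Let $j,k\in O$. By the addition formula for $\coth$, the left side of \eqref{RBc} is $\ve_j\ve_k$ times the left side of \eqref{sign} for the ordered set $O\cup\{i\}$.

Let $j,k\notin O$. All terms vanish unless $j,k\preceq i$. In that case the three sites lie in a chain, on which $A_{nm}=\ve_m(1+s_{nm})$, and we obtain \eqref{sign} again.

Finally let $j\notin O$ and $k\in O$, the opposite case being symmetric. The left side is $A_{ij}(A_{jk}(q)-A_{ik}(q))$. It vanishes because comparable sites have the same position.
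\end{proof}

Let $\cA$ be the commutative algebra of sequences that vanish for $n\ll0$ and whose entries are finite sums of functions $y^ke^{py}$ with $\mathrm{Re}(\rho p)>0$. The operators
\[
R=\tfrac12(A(\partial)-1),\qquad \tilde R=R+1
\]
act on $\cA$ and commute with $\partial$. Identity \eqref{RBc} and its derivatives in $p,q$ say that $A(aAb+bAa)=Aa\cdot Ab+ab$. This is the Rota-Baxter identity
\[
Ra\cdot Rb=Rc,\qquad \tilde Ra\cdot\tilde Rb=\tilde Rc,\qquad c=aRb+bRa+ab.
\]
Hence, as in Atkinson's theory \cite{Atk}, the pairs $(Ra,\tilde Ra)$, $a\in\cA$, form a differential algebra $\cB$ under componentwise operations. We write $Y=(Y^-,Y^+)$ for pairs of pseudo-differential operators, and $\cB((\partial^{-1}))$ for those with coefficients in $\cB$.

For trees we also need a substitute for the variable $n$. Having a common predecessor (in the sense of $\preceq$) is a transitive relation, since the predecessors of a site form a chain. By (H2), any two sites therefore have one. It follows that a function $f_{nm}$ of pairs $m\preceq n$ which is additive along chains has the form $f_n-f_m$: fix a site $o$ and put $f_n=f_{nx}-f_{ox}$, with $x$ any common predecessor of $n$ and $o$. Intervals are finite by (H1), so there is a sequence $\nu$ with
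\[
\nu_n-\nu_m=\tfrac12(\ve_n+\ve_m)+\sum_{m\prec l\prec n}\ve_l\qquad(m\prec n).
\]
Comparing entries gives $\nu R-R\nu=\frac14(A^2-1)=R\tilde R$. Consequently
\[
(\nu Ra,(\nu+1)\tilde Ra)=(Rb,\tilde Rb),\qquad b=\nu a+\tilde Ra.
\]
Thus for a tree $\cB$ is stable under multiplication by $(\nu,\nu+1)$, and also by $y$ because $R$ is a constant matrix. For \eqref{ddkp} we take $\nu_n=n$.

Define the pairs
\begin{equation}
\lambda=(\partial,\partial),\qquad M=(y\partial+\nu,\;y\partial+\nu+1),\qquad [\lambda,M]=\lambda.
\end{equation}
Let $\cU=\mathbb C[\lambda]$ for a cycle. For a tree let $\cU$ be the algebra generated by $\lambda$ and $M$; it has the basis $M^k\lambda^l$, whose leading terms are $y^k\partial^{k+l}$. In both cases every $P\in\cU$ satisfies $P^+\partial=\partial P^-$, and $\cB((\partial^{-1}))$ is stable under left and right multiplication by $\cU$. Put $\ell=\partial-u$ with $u\in\cA$.

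\begin{Lemma}\label{L:dress}
For each $P\in\cU$ there is exactly one pair $L=L(P)\in P+\cB((\partial^{-1}))$ such that
\begin{equation}\label{int}
L^+\ell=\ell L^-.
\end{equation}
In particular $L(0)=0$. The map $P\mapsto L(P)$ is an algebra homomorphism.
\end{Lemma}

\begin{proof}
Write $L=P+(RQ,\tilde RQ)$, where $R$ acts on the coefficients of $Q\in\cA((\partial^{-1}))$. Then \eqref{int} becomes
\begin{equation}\label{rec}
Q\partial=R(Q_y)+\tilde R(Q)\,u-u\,R(Q)+P^+u-uP^-,
\end{equation}
where products are compositions of operators. The first three terms on the right have order at most that of $Q$. So \eqref{rec} determines the coefficients of $Q$ one after another, as polynomial expressions in $u$. The product $L(P_1)L(P_2)$ satisfies \eqref{int} and lies in $P_1P_2+\cB((\partial^{-1}))$, so it equals $L(P_1P_2)$.
\end{proof}

For \eqref{ddkp}, $L^-$ and $L^+$ are the values of one operator at $n$ and $n+1$. Then \eqref{int} is the usual Darboux chain \cite{Dickey}, and $L(M)$ is an operator of Orlov-Schulman type \cite{OS}.

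With $\res$ denoting the coefficient of $\partial^{-1}$, we define the flows
\begin{equation}
\Phi(P)=\res(L^+-L^-)=\res Q.
\end{equation}
Splitting \eqref{int} into its differential and negative parts gives their Lax representation
\begin{equation}\label{lax}
-\Phi(P)=L^+_{\ge0}\ell-\ell L^-_{\ge0}=\ell L^-_{<0}-L^+_{<0}\ell .
\end{equation}
The isospectral flows, and for trees the non-isospectral flows, are
\begin{equation}\label{flows}
K_l=\Phi(\eta^l),\qquad \sigma_r=\Phi(M\eta^{r-1}),\qquad \eta=\lambda-1 .
\end{equation}
From \eqref{rec} the first few are
\begin{subequations}
\begin{align}
K_1&=u_y, & K_2&=Au_{yy}-2u_y+2uu_y,\\
\sigma_1&=yu_y+u, & \sigma_2&=yK_2+(y+\nu+1)u_y+3Ru_y+u^2-u.
\end{align}
\end{subequations}
The right side of \eqref{nf} is $\Phi(\lambda^2)=K_2+2K_1$. For \eqref{ddkp} the four displayed flows are those of \cite{FHTZ}.

\section{Lie algebra structure of the hierarchies}

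We first check that the flows lie in $\cF[y]$. For cycles this is not automatic, because $R$ has a pole at $\partial=0$. The operator $\Theta=R\partial$ has none.

\begin{Lemma}\label{L:top}
If $P\in\cU$ has order $m\ge1$ and leading coefficient $\varphi(y)$, then $\Phi(P)$ has degree $m$ and highest part $(\varphi u^m)_y$. For a tree, $\Phi(P)\in\cF[y]$. For trees and cycles, $\Phi(\lambda^l)=\partial g_l\in\cF$, where $g_l$ is built from $u$ by products, $\partial$ and $\Theta$.
\end{Lemma}

\begin{proof}
Since $P^+=P^-+P^-_y\partial^{-1}$, equation \eqref{rec} gives $Q=\sum_{j\ge1}q_j\partial^{m-1-j}$ with
\[
q_1=m\varphi u_y+\varphi_yu,\qquad q_{j+1}=uq_j+(\text{terms of degree}\le j).
\]
As $\Phi(P)=q_m$, the first claim follows. The second holds because $R$ is a constant matrix for a tree.

For the third, write $L=L(\lambda)$, so that $L^-=\partial+v_1\partial^{-1}+v_2\partial^{-2}+\cdots$. By \eqref{int},
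\[
\Phi(\lambda^l)=\res\,[\ell(L^-)^l,\ell^{-1}].
\]
The residue of a commutator is the derivative of a universal differential polynomial in the coefficients \cite{Adler}. Hence $\Phi(\lambda^l)=\partial g_l$. Give $u$ and $\partial$ weight $1$, and $v_k$ weight $k+1$. Then $g_l$ has weight $l$, so it involves only $u,v_1,\dots,v_{l-1}$. On the other hand,
\[
\Theta g_l=R\Phi(\lambda^l)=\res(L^-)^l=lv_l+(\text{a differential polynomial in }v_1,\dots,v_{l-1}).
\]
Induction on $l$ shows that all $v_l$ and $g_l$ have the stated form.
\end{proof}

On exponentials these flows are given by meromorphic functions of the exponents, regular at the origin. An identity between them that holds on $\cA$ therefore holds in $\cF[y]$.

\begin{Theorem}\label{T:hom}
For $P_1,P_2\in\cU$ and $L_i=L(P_i)$ we have
\begin{subequations}
\begin{align}
L_2'[\Phi(P_1)]&=-[(L_1)_{<0},L_2],\label{h1}\\
\gc{\Phi(P_1)}{\Phi(P_2)}&=\Phi([P_1,P_2]).\label{h2}
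\end{align}
\end{subequations}
The kernel of $\Phi$ consists of the constants.
\end{Theorem}

\begin{proof}
Put $\dot\ell=-\Phi(P_1)$. Differentiating \eqref{int} for $L_2$, we see that the left side $Y$ of \eqref{h1} satisfies
\[
Y^+\ell-\ell Y^-=\dot\ell L_2^--L_2^+\dot\ell .
\]
By \eqref{lax} and \eqref{int}, the right side of \eqref{h1} satisfies the same equation. Both sides lie in $\cB((\partial^{-1}))$, since $P_1$ has no negative part. They are equal by the uniqueness in Lemma \ref{L:dress}.

It follows that the left side of \eqref{h2} is $\res(Y^+-Y^-)$ for the pair
\[
Y=[L_1,(L_2)_{<0}]+[(L_1)_{<0},L_2]
=[L_1,L_2]-[(L_1)_{\ge0},(L_2)_{\ge0}]+[(L_1)_{<0},(L_2)_{<0}].
\]
The last two commutators have no residue, and $[L_1,L_2]=L([P_1,P_2])$. This proves \eqref{h2}. The statement on the kernel follows from Lemma \ref{L:top} and $\Phi(1)=0$.
\end{proof}

Since $[f(\lambda),M]=\lambda f'(\lambda)$ and $\lambda=\eta+1$, Theorem \ref{T:hom} gives the algebra of the flows \eqref{flows}.

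\begin{Theorem}\label{T:flows}
For every tree and every cycle, $\gc{K_l}{K_r}=0$. For every tree, moreover,
\begin{equation}
\gc{K_l}{\sigma_r}=l(K_{l+r-1}+K_{l+r-2}),\qquad
\gc{\sigma_l}{\sigma_r}=(l-r)(\sigma_{l+r-1}+\sigma_{l+r-2}),
\end{equation}
where $l,r\ge1$ and $K_0=\sigma_0=0$.
\end{Theorem}

\begin{Theorem}\label{T:sym}
For every tree and every $s\geq1$, the equation $u_t=K_s$ has the linearly independent symmetries
\begin{equation}\label{W}
\Phi\big((M+st\lambda\eta^{s-1})^k\eta^l\big),\qquad k,l\ge0,\quad k+l\ge1 .
\end{equation}
They span a Lie algebra isomorphic to $\cU/\mathbb C$, which does not depend on the tree. Those with $k\le1$ are $K_l$ and $\tau^s_r=st(K_{s+r-1}+K_{s+r-2})+\sigma_r$, and they satisfy
\begin{subequations}\label{alg}
\begin{align}
\gc{K_l}{K_r}&=0,\\
\gc{K_l}{\tau_r^s}&=l(K_{l+r-1}+K_{l+r-2}),\\
\gc{\tau^s_l}{\tau^s_r}&=(l-r)(\tau^s_{l+r-1}+\tau^s_{l+r-2}),
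\end{align}
\end{subequations}
with $K_0=\tau_0^s=0$.
\end{Theorem}

\begin{proof}
The algebra $\cU$ is defined by the single relation $[\lambda,M]=\lambda$. Hence $\lambda\mapsto\lambda$, $M\mapsto M+st\lambda\eta^{s-1}$ defines an automorphism $\alpha_t$. The relation $\partial_t\alpha_t(P)=[\eta^s,\alpha_t(P)]$ holds for the two generators, and so for all $P$. By Theorem \ref{T:hom}, $\Phi(\alpha_t(P))$ is a symmetry, and $P\mapsto\Phi(\alpha_t(P))$ is a Lie algebra homomorphism with kernel $\mathbb C$. The relations \eqref{alg} now follow as in Theorem \ref{T:flows}.
\end{proof}

\section{The equations that admit a higher symmetry}

We return to the general equation \eqref{eq} and write $K=V+\Lambda$, with $V=2uu_y$ and $\Lambda=\partial Tu$. The plan is to lower the degree of a symmetry by Galilean boosts, in the spirit of the $\mathfrak{sl}(2)$ scheme of \cite{Wang}. Since the lattice may be infinite, we boost only finitely many sites.

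Let $S\subset I$ be finite, with indicator $1_S$. We write $F\equiv G$ if $F_n=G_n$ for $n\in S$ whenever $u$ vanishes outside $S$. For $F\in\cF$ of degree $m$, expand
\[
F(u+\xi1_S)=\sum_k\xi^kF^{[k]}(u).
\]
Here $F^{[k]}$ has degree at most $m-k$ and may have a constant term. We have $K(u+\xi1_S)=K+2\xi1_Su_y$, and $\gc{1_Su_y}{H}\equiv0$ for every $H$ free of explicit $y$. Therefore
\begin{equation}\label{boost}
\gc KF^{[k]}\equiv\gc K{F^{[k]}} .
\end{equation}

\begin{Lemma}\label{L:hopf}
{\rm(i)} If $F\in\cF$ is homogeneous of degree $m$ and $\gc VF\equiv0$, then $F\equiv c\,(u^m)_y$ for some sequence of constants $c=(c_n)$.

{\rm(ii)} If $F\in\cF$ has degree $m$ and $\gc KF$ is zero or has degree less than $m$, then the highest part of $F$ is $c\,(u^m)_y$ with $c$ independent of $n$.
\end{Lemma}

\begin{proof}
(i) We may assume that all monomials of $F_n$ contain the same number of derivatives and only sites of $S$. Then $F_n$ is a polynomial, and the condition reads $\mathcal DF_n=2u_{n,1}F_n$, where
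\[
\mathcal D=\sum_{j,k}\big(\partial^k(2u_ju_{j,1})-2u_nu_{j,k+1}\big)\frac{\partial}{\partial u_{j,k}} .
\]
Suppose that $F_n$ depends on a site $j\ne n$, with highest derivative $u_{j,k}$. Then the coefficient $2(u_j-u_n)\partial F_n/\partial u_{j,k}$ of $u_{j,k+1}$ would have to vanish, which is impossible. So $F_n$ depends on the site $n$ alone.

Now $\mathcal Du_n=0$ and $\mathcal Du_{n,1}=2u_{n,1}^2$. For $k\ge2$, $\mathcal Du_{n,k}$ is $2(k+1)u_{n,1}u_{n,k}$ plus products of derivatives of order less than $k$. Order the monomials lexicographically, starting from the highest derivative. The leading monomial $\prod_k u_{n,k}^{e_k}$ of $F_n$ must then satisfy $e_1+3e_2+4e_3+\dots=1$. Hence $F_n$ contains exactly one derivative.

(ii) The part of degree $m+1$ of $\gc KF$ vanishes. By (i), applied to all $S$, the highest part of $F$ is $(c_n(u_n^m)_y)_n$. Take $k=m-1$ in \eqref{boost}. The left side has no linear part. The linear part of $F^{[m-1]}$ is diagonal, and equals $mc_nu_{n,1}$ on $S$. For $i\ne j$ in $S$, the $(i,j)$ entry of the linear part of the right side is therefore $mp^2T_{ij}(p)(c_j-c_i)$. So $c$ is constant by (H2).
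\end{proof}

\begin{Lemma}\label{L:fe}
Suppose that \eqref{eq} has a symmetry $G\in\cF$ of degree $m\ge3$. Then there is a number $N$ with the following property. For every finite $J\subset I$ there are constants $\gamma_n$ and a matrix $Z(p)$ of power series, with $Z_{ij}=0$ for $j>i+N$, such that for $i,j,k\in J$
\begin{equation}\label{fe}
\begin{split}
&pT_{ij}(p+q)T_{jk}(q)+qT_{ik}(p+q)T_{kj}(p)-(p+q)T_{ij}(p)T_{ik}(q)\\
&\quad=\delta_{jk}\big[Z_{ij}(p+q)-\gamma_j(p+q)T_{ij}(p+q)\big]\\
&\qquad-\delta_{ij}\big[Z_{ik}(q)-\gamma_iqT_{ik}(q)\big]-\delta_{ik}\big[Z_{ij}(p)-\gamma_ipT_{ij}(p)\big],
\end{split}
\end{equation}
and
\begin{equation}\label{com}
(TZ-ZT)_{ij}=0\qquad(i\ne j).
\end{equation}
\end{Lemma}

\begin{proof}
Let $N$ be a common bound, as in (H1), for $T$, $T^2$ and $G$. Take $S\supset J$ containing all sites within distance $N$ of the interval spanned by $J$. By Lemma \ref{L:hopf} and \eqref{boost}, a multiple $H=H_3+H_2+H_1+H_0$ of $G^{[m-3]}$ satisfies $\gc KH\equiv0$ and $H_3\equiv(u^3)_y$. Here the subscripts are degrees, and each component of $H_3$ depends only on its own site.

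In degree three we get $\gc V{H_2}+\gc\Lambda{(u^3)_y}\equiv0$. For $H_2=\partial g$ this equation is the derivative of
\[
2ug_y-g'[V]+T(u^3)_y-3u^2Tu_y\equiv0,
\]
and substitution shows that $g=\frac32uTu+\frac34T(u^2)$ is a solution. By Lemma \ref{L:hopf}(i),
\begin{equation}\label{H2}
H_2\equiv\partial\big(\tfrac32uTu+\tfrac34T(u^2)+\tfrac34\gamma u^2\big)
\end{equation}
for some sequence $\gamma$. Define $Z$ by $H_1=\frac34(\partial T^2+Z(\partial))u$.

In degree two we get $\gc V{H_1}+\gc\Lambda{H_2}\equiv0$. Its coefficient with output site $i$ and input sites $j,k$ involves, apart from these, only sites $l$ with $\min(j,k)-N\le l\le i+N$. For $i,j,k\in J$ these lie in $S$, so we may insert \eqref{H2}. The terms containing $T^2$ cancel, and the result is $\frac34\partial$ applied to
\[
2T(u_yTu)-2Tu\cdot Tu_y+T(\gamma u^2)_y-2\gamma uTu_y+2uZu-Z(u^2).
\]
Put $u=1_{\{j\}}e^{py}+1_{\{k\}}e^{qy}$. The cross term at the site $i$ gives \eqref{fe}.

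In degree one we get $\gc\Lambda{H_1}+\gc V{H_0}\equiv0$. The second bracket is diagonal, and $T$ commutes with $T^2$. This gives \eqref{com}.
\end{proof}

\begin{Lemma}\label{L:solve}
Under the hypothesis of Lemma \ref{L:fe}, the first two transformations in \eqref{equiv} bring $T$ to the form $pA$, where $A$ satisfies \eqref{RBc} and each column $j$ is of one of the two kinds
\begin{subequations}\label{kinds}
\begin{align}
A_{jj}&=\ve_j, & A_{ij}&=0\ \text{ or }\ 2\ve_je^{\kappa_{ij}p},\label{k1}\\
A_{jj}&=\ve_j\coth\rho_jp, & A_{ij}&=0\ \text{ or }\ \ve_je^{\kappa_{ij}p}/\sinh\rho_jp.\label{k2}
\end{align}
\end{subequations}
Here $i\neq j$, $\ve_j=\pm1$ and $\rho_j\ne0$.
\end{Lemma}

\begin{proof}
We always take $J$ large enough to contain the sites involved. Put
\[
A_{ij}=T_{ij}/p\ \ (i\ne j),\qquad b_n=(T_{nn}-T_{nn}(0))/p,\qquad \beta_n=T_{nn}(0)+\gamma_n .
\]
Let $i\ne j$. Setting $q=0$ in the cases $k=j$ and $k=i$ of \eqref{fe} gives
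\begin{equation}\label{Zij}
Z_{ij}=pT_{ij}\,(\beta_j-T_{ij}(0))=pT_{ij}\,(\beta_i-T_{ji}(0)).
\end{equation}
With these values the two cases become
\begin{align}
A_{ij}(p+q)\,[a(p)+a(q)]&=A_{ij}(p)A_{ij}(q), & a&=b_j+T_{ij}(0)/p,\label{e2}\\
A_{ij}(p+q)A_{ji}(q)&=A_{ij}(p)\,[\tilde a(q)-\tilde a(p+q)], & \tilde a&=b_i+T_{ji}(0)/p.\label{e3}
\end{align}

We first solve \eqref{e2} when $T_{ij}\ne0$. Suppose that $T_{ij}(0)=0$. Setting $q=0$ shows that $a$ is a constant $\theta_j$. Then $2\theta_jA_{ij}(p+q)=A_{ij}(p)A_{ij}(q)$, so $\theta_j\ne0$ and $A_{ij}=2\theta_je^{\kappa p}$.

Suppose instead that $c=T_{ij}(0)\ne0$. The power series $f=c/A_{ij}=p+\cdots$ and $g=fa/c=1+\cdots$ obey the sine addition law
\[
f(p+q)=f(p)g(q)+g(p)f(q).
\]
Multiplying both by an exponential, we arrange that $g'(0)=0$. Differentiating once and twice at $q=0$ then gives $f'=g$ and $f''=\rho_j^2f$, where $\rho_j^2=g''(0)$. If $\rho_j\neq0$, we obtain $a=\theta_j\coth\rho_jp$ and $A_{ij}=\theta_je^{\kappa p}/\sinh\rho_jp$, with $\theta_j=c\rho_j$. If $\rho_j=0$, we obtain $b_j=0$, and we put $\theta_j=0$.

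If $T_{ij}\ne0$ and $T_{ji}=0$, then \eqref{e3} shows that $b_i$ is constant. By (H2) we conclude that, at every site,
\[
T_{nn}=h_n+pa_n(p),\qquad a_n=\theta_n\quad\text{or}\quad a_n=\theta_n\coth\rho_np,
\]
with constants $h_n$. Moreover, whenever $T_{ij}\neq0$,
\begin{equation}\label{match}
a=a_j\ \text{ if }\theta_j\ne0,\qquad \tilde a=a_i\ \text{ if }\theta_i\ne0.
\end{equation}

Next we show that $\theta_n^2$ does not depend on $n$. For $i=j=k=n$, the left side of \eqref{fe} is
\[
\theta_n^2pq(p+q)+h_n\big[(p+q)^2a_n(p+q)-p^2a_n(p)-q^2a_n(q)\big].
\]
Hence
\begin{equation}\label{Znn}
Z_{nn}=\tfrac13\theta_n^2p^3+(h_n+\gamma_n)p^2a_n+\mathrm{const}\cdot p .
\end{equation}
Fix $i\neq j$ with $T_{ij}\ne0$, and write \eqref{Zij} as $Z_{ij}=\beta pT_{ij}$. For $n=i,j$, comparing residues in \eqref{match} shows that either $a_n=0$ or $h_n+\gamma_n=\beta$.

For $l\ne i,j$, equation \eqref{fe} with $k=l$ and $q=0$ gives $T_{jl}(0)=T_{il}(0)$. By \eqref{Zij},
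\[
T_{il}Z_{lj}-Z_{il}T_{lj}=pT_{il}T_{lj}\,\big(T_{il}(0)-T_{jl}(0)\big)=0.
\]
Only the finitely many sites $j-N\le l\le i+N$ enter \eqref{com}. That equation therefore reduces to
\[
\beta p(T_{ii}-T_{jj})+Z_{jj}-Z_{ii}=0.
\]
On inserting \eqref{Znn}, the terms with $a_i$ and $a_j$ cancel, and the coefficient of $p^3$ gives $\theta_i^2=\theta_j^2$.

By (H2) and (H3), $\theta_n=\ve_n\theta$ with $\theta\ne0$. We remove the $h_n$ by shifts, scale $\theta$ to $1$, and put $A_{nn}=a_n$. This gives \eqref{kinds}. Identity \eqref{RBc} is \eqref{fe} for distinct sites, and is \eqref{e2} or \eqref{e3}, in view of \eqref{match}, when exactly two sites coincide. For $i=j=k$ it is immediate.
\end{proof}

We can now state the classification.

\begin{Theorem}\label{T:class}
Under {\rm(H1)--(H3)} the following statements are equivalent.
\begin{itemize}
\item[\rm(a)] Equation \eqref{eq} has a symmetry in $\cF$ that is not a linear combination of $u_y$ and $K$.
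\item[\rm(b)] Equation \eqref{eq} is equivalent to a tree or a cycle \eqref{nf}.
\item[\rm(c)] The symmetries of \eqref{eq} in $\cF$ form a commutative Lie algebra with a basis consisting of one element of each degree $l\ge1$.
\end{itemize}
\end{Theorem}

\begin{proof}
Clearly (c) implies (a).

Assume (a). By Lemma \ref{L:hopf}(ii), every symmetry of degree at most two is a combination of $u_y$ and $K$. So Lemma \ref{L:solve} applies. Write $j\preceq i$ if $A_{ij}\ne0$. Identity \eqref{RBc} for distinct sites shows that this relation is transitive and that any two predecessors of a site are comparable. As in Sec.~2, any two sites have a common predecessor.

Let $O$ be the set of columns of kind \eqref{k2}. For $j\preceq i$, $j\ne i$, equation \eqref{e3} shows that $i\preceq j$ holds if and only if $i\in O$. In that case $j\in O$ as well, by symmetry. Thus $\preceq$ is a partial order on $I\setminus O$, and the predecessors of a site of $O$ lie in $O$ and are mutually related to it. Using common predecessors, we see that each site of $O$ precedes every site. By (H1), $O$ is finite.

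Let $j\notin O$, and let $k\preceq j\preceq i$ be distinct. Then $A_{kj}=0$, and \eqref{RBc} gives
\begin{equation}\label{add}
\kappa_{ik}=\kappa_{ij}+\kappa_{jk}.
\end{equation}
If $O=\emptyset$, it follows that $\kappa_{ij}=\kappa_i-\kappa_j$. The third transformation in \eqref{equiv} removes these exponentials, and we obtain a tree.

Now let $O\ne\emptyset$. For distinct $i,j\in O$, equation \eqref{e3} reads
\[
e^{(\kappa_{ij}+\kappa_{ji})q}\frac{\sinh\rho_jp}{\sinh\rho_j(p+q)}=\frac{\sinh\rho_ip}{\sinh\rho_i(p+q)}.
\]
Its first order in $p$ gives $\kappa_{ji}=-\kappa_{ij}$ and $\rho_i^2=\rho_j^2$. Changing the signs of $(\ve_j,\rho_j)$ together where necessary, we may assume that all $\rho_j$ equal $\rho$. For distinct $i,j,k$ with $j,k\in O$, identity \eqref{RBc} becomes
\[
e^{\omega q}\sinh\rho p+e^{-\omega p}\sinh\rho q=\sinh\rho(p+q),\qquad \omega=\kappa_{ij}+\kappa_{jk}-\kappa_{ik}.
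\]
The coefficient of $pq^2$ gives $\omega=\pm\rho$.

Fix $o\in O$ and use \eqref{equiv} to make $\kappa_{io}=\rho$ for all $i\ne o$. Taking $k=o$, and using $\kappa_{oj}=-\kappa_{jo}$, we find that $\kappa_{ij}=\rho\chi_{ij}$ with $\chi_{ij}=\pm1$, for all $j\in O$ and $i\ne j$. The condition $\omega=\pm\rho$ shows that $\chi_{ij}=\chi_{jk}=1$ implies $\chi_{ik}=1$. Hence $\chi$ defines a linear order on $O$ and a position for every other site. For $j\prec i$ outside $O$, equation \eqref{add} with $k=o$ gives $\kappa_{ij}=0$. With general $k\in O$ it then shows that $i$ and $j$ have the same position. Since $e^{\pm\rho p}/\sinh\rho p=\coth\rho p\pm1$, we obtain a cycle. This proves (b).

Assume (b). The normal form has the commuting symmetries $\Phi(\lambda^l)\in\cF$, by Lemma \ref{L:top} and Theorem \ref{T:hom}. The first and third transformations in \eqref{equiv} act on $\cF$ and preserve commutativity and degrees.

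The shift $u\to u+c$ needs a comment, since $c$ may have infinite support. By Lemma \ref{L:top}, $\Phi(\lambda^l)$ is the derivative of an expression built from products, $\partial$ and $\Theta$. Only the finitely many columns of $\Theta$ that belong to $O$ fail to annihilate constants. So the shifted flow is a well-defined element of $\cF$, and each of its coefficients involves finitely many $c_n$. The shifted flows commute when $c$ has finite support, and therefore for all $c$.

Thus \eqref{eq} has commuting symmetries with highest parts $(u^l)_y$, $l\ge1$. By Lemma \ref{L:hopf}(ii) and induction on the degree, they span all symmetries in $\cF$. This proves (c).
\end{proof}

It remains to decide when the second set of symmetries exists. Its first member, for the equation \eqref{nf}, is the scaling symmetry $2tK+(yu)_y$. We allow an arbitrary correction from $\cF$.

\begin{Theorem}\label{T:tau}
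{\rm(i)} A normal form \eqref{nf} has a symmetry $2tK+(yu)_y+F$ with $F\in\cF$ if and only if it is a tree. In that case its hierarchy has all the symmetries of Theorem \ref{T:sym}, with the Lie algebra \eqref{alg}.

{\rm(ii)} Let $I=\mathbb Z$ and let $T_{nm}$ depend only on $n-m$. Then \eqref{eq} satisfies the conditions of Theorem \ref{T:class} if and only if it is equivalent to the D$\Delta$KP equation \eqref{ddkp}.
\end{Theorem}

\begin{proof}
(i) Let $\dot A=dA/dp$. Direct calculation gives
\[
\gc K{(yu)_y}=2K+\partial^3\dot A(\partial)u .
\]
The symmetry condition is therefore $\gc KF=-\partial^3\dot A(\partial)u$. For a tree it is satisfied by $F=0$.

Conversely, suppose that it has a solution $F$. By Lemma \ref{L:hopf}(ii) we can subtract multiples of the $\Phi(\lambda^l)$ until $F$ is linear. Then $\gc VF=0$, so $F_n=c_nu_{n,1}$ by Lemma \ref{L:hopf}(i). The diagonal entries of $\gc\Lambda F$ vanish. Hence $\dot A_{nn}=0$ for all $n$, that is, $O=\emptyset$.

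(ii) Suppose that the conditions hold. The finite set $O$ is translation invariant, hence empty, and all the signs $\ve_n$ are equal. The set $\Gamma=\{n-m: m\prec n\}$ is closed under addition and does not contain $0$. By (H1) it is bounded below, so it consists of positive integers. Since predecessors are comparable, $a-b\in\Gamma$ whenever $a>b$ lie in $\Gamma$. Thus $\Gamma=\{d,2d,3d,\dots\}$, and $d=1$ by (H2). This gives $A=\pm(1+2\Delta^{-1})$, which is equivalent to \eqref{ddkp}. The converse is contained in Theorem \ref{T:class}.
\end{proof}

Two remarks close this section. The first concerns identity \eqref{RBc}. Its operator form is familiar from the theory of the intermediate long wave equation \cite{AFSS}. Its constant solutions for finite $I$ are the Rota-Baxter operators on a sum of fields, whose description by two-coloured rooted trees is known \cite{Gub}. What Lemmas \ref{L:fe} and \ref{L:solve} add is that a single symmetry forces this identity, for an arbitrary $p$-dependent matrix.

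The second concerns (H3), which cannot be dropped. The hydrodynamic system $u_t=2uu_y$, $v_t=2vv_y+u_y$ is not in our list, but it has the symmetry
\[
\big((u^3+\tfrac34u^2)_y,\ (v^3+\tfrac32uv+\tfrac34u^2)_y\big).
\]
We have not classified the equations in which every $T_{nn}$ is constant.

\section{Conclusion}

We have determined the exact range of validity of the D$\Delta$KP symmetry algebra within the class \eqref{eq}, under (H1)--(H3). One higher symmetry implies infinitely many, and this happens only for the signed trees and cycles \eqref{nf}. The trees carry the full algebra of $K$-symmetries and $\tau$-symmetries, while the cycles carry the $K$-symmetries but already lack the first $\tau$-symmetry. The results are algebraic. They assume that $T$ is a power series, so symbols of Benjamin-Ono type are not covered.

\end{document}
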